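\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\Bas}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}

\title{Stratifiable spaces with non-coinciding dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

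\begin{document}

\begin{abstract}
A regular $T_1$-space is {\em stratifiable} (resp. an {\em $M_1$-space}) if it has a $\sigma$-closure-preserving quasi-base (resp. base). By the Kat\v etov--Morita Theorem, the dimensions $\dim$ and $\Ind$ coincide for metrizable spaces.

We prove in ZFC that this theorem does not extend to stratifiable spaces, or even to $M_1$-spaces. For every $n\ge1$ we construct an $M_1$-space $Y$ with a countable network and a uniform $\w^\w$-base such that $\dim Y=n$ and $\ind Y=\Ind Y=n+1$. Such a space is not a closed image of a strongly zero-dimensional stratifiable space. We also show that no stratifiable space, separable or not, has a larger gap between $\dim$ and $\Ind$.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the relation between the covering dimension $\dim$ and the inductive dimensions $\ind$, $\Ind$ of stratifiable spaces. All spaces are regular and $T_1$. The closure and the interior of a set $A$ are denoted by $\overline A$ and $A^\circ$.

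A family $\Bas$ of subsets of a space $X$ is called
\begin{itemize}
\item a {\em network} if for any open $U\subset X$ and $x\in U$ some $B\in\Bas$ satisfies $x\in B\subset U$;
\item a {\em quasi-base} if for any open $U\subset X$ and $x\in U$ some $B\in\Bas$ satisfies $x\in B^\circ\subset B\subset U$;
\item {\em closure-preserving} if $\overline{\bigcup\mathcal A}=\bigcup_{A\in\mathcal A}\overline A$ for every $\mathcal A\subset\Bas$;
\item {\em $\sigma$-closure-preserving} if it is a countable union of closure-preserving families.
\end{itemize}
A space is {\em cosmic} if it has a countable network, a {\em $\sigma$-space} if it has a $\sigma$-discrete network, an {\em $M_1$-space} if it has a $\sigma$-closure-preserving base, and {\em stratifiable} if it has a $\sigma$-closure-preserving quasi-base. The last two classes go back to Ceder \cite{Ceder}. By a theorem of Gruenhage and Junnila, our definition of stratifiability agrees with that of Borges \cite{Borges}. The following implications are known, see \cite[\S5]{Grue}:
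$$
\mbox{metrizable}\;\Ra\;\mbox{$M_1$}\;\Ra\;\mbox{stratifiable}\;\Ra\;\mbox{paracompact $\sigma$-space}\;\Leftarrow\;\mbox{cosmic}.
$$

Kat\v etov and Morita proved that $\dim X=\Ind X$ for each metrizable space $X$. It is an old problem whether this equality holds for all stratifiable spaces, or at least for all $M_1$-spaces, see \cite{Oka}. The equality was established by Leibo \cite{Le74} for closed images of metrizable spaces, by Nagami \cite{Nag} for a wider class of stratifiable spaces, and by Oka \cite{Oka} for all closed continuous images of strongly zero-dimensional stratifiable spaces. Oka's theorem left open whether every stratifiable space is such an image. For cosmic spaces the corresponding question of Arhangel'ski\u\i\ has a negative answer. Examples were constructed by Delistathis and Watson \cite{DW} and by Dow and Hart \cite{DH} under additional set-theoretic assumptions, and by Charalambous \cite{Char} in ZFC. As far as we know, none of them has been shown to be stratifiable.

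We solve the problem in the negative and determine all possible values of the pair $(\dim,\Ind)$ on stratifiable spaces. Our main results are the following:
\begin{itemize}
\item for every $n\ge1$ there is a cosmic $M_1$-space $Y$ with $\dim Y=n$ and $\ind Y=\Ind Y=n+1$ (Theorem~\ref{t:main});
\item not every stratifiable space is a closed image of a strongly zero-dimensional stratifiable space (Corollary~\ref{c:image});
\item each stratifiable space $X$ has $\Ind X\le\dim X+1$ (Theorem~\ref{t:upper}).
\end{itemize}
The recent preprint \cite{Le26} announces the coincidence of dimensions for stratifiable spaces. The equality $\dim=\Ind$ for all such spaces is incompatible with Theorem~\ref{t:main}. We do not analyze the argument of \cite{Le26} here.

The method comes from Banakh's theory of $\w^\w$-bases \cite{Ban}. The set $\w^\w$ is ordered coordinatewise. A {\em uniform $\w^\w$-base} for a space $X$ is a base $(U_\alpha)_{\alpha\in\w^\w}$ of a compatible uniformity such that $U_\beta\subset U_\alpha$ whenever $\alpha\le\beta$. Banakh derives generalized metric properties of $X$ from the countably many intersections
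$$U_{\alpha|m}=\bigcap\{U_\beta:\beta\in\w^\w,\ \beta|m=\alpha|m\},$$
using the fact that countably many suitable requirements on the index can be met by a single $\alpha\in\w^\w$, see \cite[\S6.4]{Ban}. We use both parts of this idea. Our topology is the supremum of an increasing $\w^\w$-indexed family of $n$-dimensional metrizable topologies, so its covering dimension is $n$. The intersections over finite restrictions $\alpha|m$ yield its stratifiability. Finally, for given $n$ partitions we assemble a single index $\alpha$ which shows that their intersection is not zero-dimensional. The last step ends with a form of the classical argument of Erd\H os \cite{Erd}. The description of spaces of Erd\H os type by lower semicontinuous functions is also well known, see \cite{DvM}.

Section~\ref{s:prelim} lists the known theorems that we use. In Section~\ref{s:cp} we give a criterion for an $\w^\w$-indexed family to be closure-preserving. The basic example is defined in Section~\ref{s:space}, and its dimensions are estimated in Sections~\ref{s:dim} and \ref{s:ind}. Section~\ref{s:upper}, which is independent of the example, contains the upper bound for $\Ind$. In Section~\ref{s:final} we pass to $M_1$-spaces and collect the consequences.

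\section{Preliminaries}\label{s:prelim}

We put $\IN=\w\setminus\{0\}$ and identify $m\in\w$ with the set $\{0,\dots,m-1\}$. The family of finite subsets of $\w$ is denoted by $[\w]^{<\w}$.

Each stratifiable space is paracompact and perfectly normal, and has a $\sigma$-discrete network, see \cite[\S5]{Grue}. By regularity, this network and the $\sigma$-closure-preserving quasi-base can be chosen to consist of closed sets. Cosmic spaces are hereditarily Lindel\"of and hence perfectly normal.

A closed set $L\subset X$ is a {\em partition} between sets $A,B\subset X$ if $X\setminus L$ is the union of two disjoint open sets, one containing $A$ and the other containing $B$. A space $X$ is {\em strongly zero-dimensional} if $\dim X=0$. We need the following facts from \cite{EngD}.
\begin{itemize}
\item[(D1)] For a normal space $X$ we have $\dim X\le\Ind X$, and $\dim X=0$ if and only if $\Ind X=0$. Metrizable spaces have $\dim=\Ind$, and hereditarily Lindel\"of spaces have $\ind=\Ind$.
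\item[(D2)] In a perfectly normal space, neither $\dim$ nor $\Ind$ increases when we pass to a subspace, and both satisfy the countable closed sum theorem.
\item[(D3)] Let $X$ be perfectly normal and let $M\subset X$ have $\Ind M\le k$, where $k\in\w$. Between any disjoint closed subsets of $X$ there is a partition $L$ with $\Ind(L\cap M)\le k-1$.
\item[(D4)] (Pasynkov) Each continuous map from a normal space $X$ to a metrizable space factors through a continuous map of $X$ onto a metrizable space $M$ with $\dim M\le\dim X$.
\item[(D5)] (Nagami) The limit of an inverse sequence of separable metrizable spaces of dimension $\le n$ has dimension $\le n$.
\item[(D6)] $\dim[-1,1]^n=n$, and $\dim(E\times2^\w)\le n-1$ for every set $E\subset\IR^n$ with empty interior.
\end{itemize}

Let $\Omega\subset\IR^n$ be a bounded open set and $f:\overline\Omega\to\IR^n$ be a continuous map without zeros on the boundary $\partial\Omega$. The Brouwer degree $\deg(f,\Omega)$ of $f$ at the value $0$ has the following properties, see \cite[Ch.~1]{Deim}.
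\begin{itemize}
\item[(B1)] The identity map has degree $1$ if $0\in\Omega$.
\item[(B2)] If disjoint open sets $\Omega_1,\dots,\Omega_p\subset\Omega$ cover $f^{-1}(0)$, then $\deg(f,\Omega)=\sum_i\deg(f,\Omega_i)$. A map of non-zero degree has a zero.
\item[(B3)] The degree is preserved by homotopies without zeros on $\partial\Omega$.
\end{itemize}

We shall also apply the variational principle of Ekeland \cite{Ek}.

\begin{lemma}[Ekeland]\label{l:Ek} Let $\theta$ be a continuous function, bounded from above, on a complete metric space $(Y,\rho)$. For any $y_*\in Y$ and $c>0$ there is $y\in Y$ such that $\theta(y)\ge\theta(y_*)+c\rho(y,y_*)$ and $\theta(x)\le\theta(y)+c\rho(x,y)$ for all $x\in Y$.
\end{lemma}

\section{Closure-preserving $\w^\w$-indexed families}\label{s:cp}

A family of sets $(F_\alpha)_{\alpha\in\w^\w}$ is {\em decreasing} if $F_\beta\subset F_\alpha$ for all $\alpha\le\beta$. As in the Introduction, $F_{\alpha|m}$ is the intersection of all sets $F_\beta$ with $\beta|m=\alpha|m$. The condition (D) considered in \cite[\S6.4]{Ban} says that $F_\alpha=\bigcup_{m\in\w}F_{\alpha|m}$ for all $\alpha$. We need a version of it in which $m$ depends only on the point.

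\begin{lemma}\label{l:cp} Let $(F_\alpha)_{\alpha\in\w^\w}$ be a decreasing family of closed subsets of a space $X$. Assume that for every $x\in X$ there is $m\in\w$ such that for all $\alpha\in\w^\w$ the inclusion $x\in F_\alpha$ implies $x\in F_{\alpha|m}$. Then the family $(F_\alpha)_{\alpha\in\w^\w}$ is closure-preserving.
\end{lemma}

\begin{proof} Take a set $A\subset\w^\w$ and a point $x\notin\bigcup_{\alpha\in A}F_\alpha$, and let $m$ correspond to $x$. Denote by $\bar\alpha$ the sequence $\alpha|m$ followed by zeros. For $\alpha\in A$ we have $x\notin F_{\bar\alpha}$, since otherwise $x\in F_{\bar\alpha|m}\subset F_\alpha$.

By Dickson's Lemma, each subset of $\w^m$ has only finitely many minimal elements. So there is a finite set $A_0\subset A$ such that for each $\alpha\in A$ some $\gamma\in A_0$ satisfies $\bar\gamma\le\bar\alpha\le\alpha$. The closed set $\bigcup_{\gamma\in A_0}F_{\bar\gamma}$ contains $\bigcup_{\alpha\in A}F_\alpha$ and does not contain $x$.
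\end{proof}

\section{A stratifiable space with a uniform $\w^\w$-base}\label{s:space}

In Sections~\ref{s:space}--\ref{s:ind} a number $n\in\IN$ is fixed. Put $I=[-1,1]$ and endow $\IR^n$ with the maximum norm $|\cdot|$. The $l$-th coordinate of $t\in\IR^n$ is denoted by $t(l)$.

Fix a sequence $(a_j)_{j\in\w}$ in $\{\frac1k:k\in\IN\}$ that takes each of these values infinitely often. For $z\subset\w$ let $\mu(z)=\sum_{j\in z}a_j$, and consider the sets
$$Z=\{z\subset\w:\mu(z)<\infty\}\quad\mbox{and}\quad X=I^n\times Z.$$
Let $\pi$ be the topology that $X$ inherits from the product $I^n\times2^\w$. The formula
$$\rho\big((t,z),(t',z')\big)=|t-t'|+\mu(z\triangle z')$$
defines a metric on $X$ whose topology is finer than $\pi$. This metric is complete and separable, because $Z$ with the distance $\mu(z\triangle z')$ is isometric to a closed subset of $\ell_1$.

Let $(H_i)_{i\in\w}$ be an injective enumeration of the sets $\{t\in I^n:t(l)=q\}$, where $1\le l\le n$ and $q\in I\cap\IQ$. We call these sets {\em hyperplanes}. For $\alpha\in\w^\w$ and $j\in\w$ define a continuous function $\varphi_{\alpha,j}:I^n\to[0,1]$ by
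$$\varphi_{\alpha,j}(t)=\min\big(\{1\}\cup\{\alpha(j)\cdot\dist(t,H_i):\alpha(0)\le i\le j,\ \alpha(i)\le j\}\big).$$
The following properties are immediate:
\begin{itemize}
\item[($\varphi1$)] $\varphi_{\alpha,j}\le\varphi_{\beta,j}$ if $\alpha\le\beta$;
\item[($\varphi2$)] $\varphi_{\alpha,j}$ depends only on $j$ and $\alpha|(j+1)$;
\item[($\varphi3$)] if $i\ge\alpha(0)$, then $\varphi_{\alpha,j}$ vanishes on $H_i$ for all $j\ge\max\{i,\alpha(i)\}$.
\end{itemize}
Now define a function $\theta_\alpha:X\to[0,\infty)$ by
$$\theta_\alpha(t,z)=\sum_{j\in z}a_j\varphi_{\alpha,j}(t).$$
For fixed $z$ the series converges uniformly in $t$, and $|\theta_\alpha(t,z)-\theta_\alpha(t,z')|\le\mu(z\triangle z')$. Hence $\theta_\alpha$ is $\rho$-continuous. Being a sum of non-negative $\pi$-continuous functions, $\theta_\alpha$ is lower semicontinuous with respect to $\pi$. By ($\varphi1$), the same is true for $\theta_\beta-\theta_\alpha$ if $\alpha\le\beta$.

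Let $\tau_\alpha$ be the smallest topology on $X$ that contains $\pi$ and makes $\theta_\alpha$ continuous. It is separable and metrizable, and the sets $P\cap\{\theta_\alpha<r\}$, where $P\in\pi$ and $r\in\IR$, form its base. If $\alpha\le\beta$, then the function $\theta_\alpha=\theta_\beta-(\theta_\beta-\theta_\alpha)$ is both lower and upper semicontinuous with respect to $\tau_\beta$. Therefore
$$\tau_\alpha\subset\tau_\beta\quad\mbox{for all $\alpha\le\beta$ in $\w^\w$}.$$

\begin{definition} By $X_n$ we denote the set $X$ endowed with the topology generated by the base $\bigcup_{\alpha\in\w^\w}\tau_\alpha$.
\end{definition}

The space $X_n$ is Tychonoff, and its topology lies between $\pi$ and the topology of the metric $\rho$. In particular, $X_n$ is cosmic, and for each $z\in Z$ the fiber $I^n\times\{z\}$ carries the usual topology of the cube.

\begin{proposition}\label{p:base} The space $X_n$ has a uniform $\w^\w$-base.
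\end{proposition}

\begin{proof} First we check that for each $\alpha$ the family $\{\theta_\beta:\beta\le\alpha\}$ is equicontinuous at every point $x\in X_n$. For $m\in\w$ write $\theta_\beta=\theta_\beta'+\theta_\beta''$, where $\theta'_\beta$ is the sum of the terms with $j<m$. By ($\varphi2$), there are only finitely many functions $\theta'_\beta$ with $\beta\le\alpha$, and they are $\pi$-continuous. Further, $0\le\theta''_\beta\le\theta''_\alpha$, the function $\theta''_\alpha$ is continuous on $X_n$, and $\theta''_\alpha(x)$ tends to zero as $m\to\infty$. The equicontinuity follows.

Let $d_\pi$ be a metric generating $\pi$. Then
$$d_\alpha(x,y)=d_\pi(x,y)+\sup_{\beta\le\alpha}|\theta_\beta(x)-\theta_\beta(y)|$$
is a continuous metric on $X_n$ whose topology contains $\tau_\alpha$. These metrics increase with $\alpha$. So the entourages $U_\alpha=\{(x,y):d_\alpha(x,y)<2^{-\alpha(0)}\}$ form a uniform $\w^\w$-base for $X_n$.
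\end{proof}

\begin{theorem}\label{t:strat} The space $X_n$ is stratifiable.
\end{theorem}

\begin{proof} For $\e>0$ consider the truncated function
$$\theta^\e_\alpha(t,z)=\sum\{a_j\varphi_{\alpha,j}(t):j\in z,\ \mu(z\setminus j)>\e\}.$$
For each $j$ the set $\{(t,z):j\in z,\ \mu(z\setminus j)>\e\}$ belongs to $\pi$, so $\theta^\e_\alpha$ is lower semicontinuous with respect to $\pi$. Let $m(z)$ be the least $m\in\w$ with $\mu(z\setminus m)\le\e$. The sum above ranges over $j\in z\cap m(z)$. Consequently,
$$\theta_\alpha-\e\le\theta^\e_\alpha\le\theta_\alpha,$$
and by ($\varphi2$) the value $\theta^\e_\alpha(t,z)$ depends on $\alpha$ only through $\alpha|m(z)$.

Let $\mathcal P$ be a countable quasi-base of $(X,\pi)$ consisting of $\pi$-closed sets. For $P\in\mathcal P$ and positive rational numbers $r,\e$ put
$$F^{P,r,\e}_\alpha=P\cap\{\theta^\e_\alpha\le r\}.$$
By ($\varphi1$) and the preceding paragraph, Lemma~\ref{l:cp} applies to each of the countably many families $(F^{P,r,\e}_\alpha)_{\alpha\in\w^\w}$. So these families are closure-preserving.

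It remains to see that their union is a quasi-base. Let $x\in W\cap\{\theta_\alpha<c\}$, where $W\in\pi$. Choose a $\pi$-neighborhood $P\in\mathcal P$ of $x$ with $P\subset W$, and rational numbers $r,\e$ with $\theta_\alpha(x)<r<r+\e<c$. Then
$$P\cap\{\theta_\alpha<r\}\subset F^{P,r,\e}_\alpha\subset W\cap\{\theta_\alpha<c\},$$
and the first of these sets is a neighborhood of $x$ in $X_n$.
\end{proof}

\section{The covering dimension of the space $X_n$}\label{s:dim}

For $\alpha\in\w^\w$ let $Q_\alpha$ be the set of all $q\in I\cap\IQ$ such that none of the hyperplanes $\{t(l)=q\}$, $1\le l\le n$, is among the sets $H_i$ with $i<\alpha(0)$. The set $Q_\alpha$ is cofinite in $I\cap\IQ$. The hyperplanes $\{t(l)=q\}$ with $q\in Q_\alpha$ will be called {\em $\alpha$-good}.

\begin{lemma}\label{l:good} If $H$ is a finite union of $\alpha$-good hyperplanes, then $\tau_\alpha$ and $\pi$ induce the same topology on $H\times Z$, and for each $t\in H$ the function $\theta_\alpha$ takes finitely many values on $\{t\}\times Z$.
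\end{lemma}

\begin{proof} By ($\varphi3$), there is $m\in\w$ such that $\theta_\alpha(t,z)=\sum_{j\in z\cap m}a_j\varphi_{\alpha,j}(t)$ for all $(t,z)\in H\times Z$. This finite sum is $\pi$-continuous.
\end{proof}

\begin{lemma}\label{l:dim-a} For every $\alpha\in\w^\w$ the separable metrizable space $(X,\tau_\alpha)$ has dimension $\le n$.
\end{lemma}

\begin{proof} By Lemma~\ref{l:good}, the set $T=\theta_\alpha[Q_\alpha^n\times Z]$ is countable. The topology $\tau_\alpha$ has a subbase consisting of the following sets:
\begin{enumerate}
\item $\{(t,z):j\in z\}$ and $\{(t,z):j\notin z\}$, where $j\in\w$;
\item $\{(t,z):t(l)<q\}$ and $\{(t,z):t(l)>q\}$, where $1\le l\le n$ and $q\in Q_\alpha$;
\item $\{\theta_\alpha<r\}$, where $r\in\IR\setminus T$.
\end{enumerate}
The sets in (1) are clopen. The boundary of a set in (2) lies in $H\times Z$ for an $\alpha$-good hyperplane $H$, and has dimension $\le n-1$ by Lemma~\ref{l:good} and (D6). The boundary of a set in (3) lies in the level set $\{\theta_\alpha=r\}$. On this level set $\tau_\alpha$ agrees with $\pi$. Since $r\notin T$, the level set is contained in $(I^n\setminus Q_\alpha^n)\times Z$, so it has dimension $\le n-1$ by (D6).

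By (D2), finite intersections of the subbasic sets also have boundaries of dimension $\le n-1$. Thus $\ind(X,\tau_\alpha)\le n$.
\end{proof}

\begin{theorem}\label{t:dim} $\dim X_n=n$.
\end{theorem}

\begin{proof} Since $X_n$ contains a copy of $I^n$, we have $\dim X_n\ge n$. Let $\V$ be a finite open cover of $X_n$. As $X_n$ is hereditarily Lindel\"of, each member of $\V$ is a countable union of sets from $\bigcup_\alpha\tau_\alpha$. Hence there is a sequence $\alpha_0\le\alpha_1\le\cdots$ such that $\V$ is contained in the topology $\sigma$ generated by $\bigcup_{m\in\w}\tau_{\alpha_m}$. The space $(X,\sigma)$ is the limit of the inverse sequence of the spaces $(X,\tau_{\alpha_m})$ with identity bonding maps. By Lemma~\ref{l:dim-a} and (D5), $\dim(X,\sigma)\le n$. So $\V$ is refined by a finite cover by sets from $\sigma$, at most $n+1$ of which have a common point. These sets are open in $X_n$.
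\end{proof}

\section{The inductive dimension of the space $X_n$}\label{s:ind}

First we give a sufficient condition for a closed subset of $X_n$ to have positive dimension. Then we verify it for the intersection of partitions between the opposite faces of $X_n$.

\begin{definition} A non-empty set $C\subset I^n\times[\w]^{<\w}$ is called {\em persistent} if for any $(t,s)\in C$ and $\delta>0$ the following holds: for all but finitely many $j\in\w$ there is $t'\in I^n$ such that $|t'-t|<\delta$ and $(t',s\cup\{j\})\in C$.
\end{definition}

\begin{proposition}\label{p:pers} If a closed subspace $S$ of $X_n$ contains a persistent set $C$, then $\ind S\ge1$.
\end{proposition}

\begin{proof} Among the $\rho$-open sets that meet $C$, choose a set $G$ for which the number of coordinates $t(l)$ that are constant on $C\cap G$ is as large as possible. The inclusion $C\cap G\subset H_i\times Z$ holds for at most $n$ indices $i$. Let $i_0\in\w$ be greater than all of them.

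For $i\ge i_0$ the trace of the $\rho$-closed set $H_i\times Z$ is nowhere dense in $(C\cap G,\rho)$. Indeed, let $H_i=\{t(l)=q\}$ and suppose that $\emptyset\ne C\cap G'\subset H_i\times Z$ for some $\rho$-open set $G'\subset G$. The coordinate $t(l)$ is constant on $C\cap G'$. By the choice of $G$, it is constant on $C\cap G$ as well. Then $C\cap G\subset H_i\times Z$, contrary to $i\ge i_0$.

Let $Y$ be the $\rho$-closure of $C\cap G$. Since $S$ is $\rho$-closed, $Y\subset S$.

\begin{claim}\label{cl:alpha} There is $\alpha\in\w^\w$ such that for any $y\in Y$ and $k\in\IN$ some point $x\in C$ satisfies
$$\rho(x,y)<\tfrac2k\quad\mbox{and}\quad\theta_\alpha(x)>\theta_\alpha(y)+\tfrac1{2k}.$$
\end{claim}

\begin{proof} Let $D$ be a countable $\rho$-dense subset of $C\cap G$, and let $(y_m,k_m)_{m\in\w}$ list each element of $D\times\IN$ infinitely often. By induction we choose numbers $j_0<j_1<\cdots$ and points $(t_m,s_m)\in I^n\times[\w]^{<\w}$ such that
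\begin{enumerate}
\item $\rho\big((t_m,s_m),y_m\big)<2^{-m}$;
\item $t_m\notin H_i$ for $i_0\le i\le m$;
\item $j_m\notin s_m$, $a_{j_m}=1/k_m$, and the point $x_m=(t_m,s_m\cup\{j_m\})$ belongs to $C$.
\end{enumerate}
At step $m$ the nowhere density proved above gives a point $(u,s_m)\in C\cap G$ that satisfies (1) and (2) with $u$ in place of $t_m$. These two conditions remain true for all $t_m$ close enough to $u$. Since $C$ is persistent and $a_j=1/k_m$ for infinitely many $j$, we can find such a point $t_m$ and an arbitrarily large $j_m$ satisfying (3).

Choose $\alpha\in\w^\w$ so that
$$\alpha(0)\ge i_0,\qquad\alpha(i)\ge j_i\ \mbox{ for $i\in\w$},\qquad\alpha(j_m)\cdot\dist(t_m,H_i)\ge1\ \mbox{ for $i_0\le i\le m$}.$$
By (2), these requirements impose finitely many finite lower bounds on each value of $\alpha$, so such $\alpha$ exists. If an index $i$ occurs in the definition of $\varphi_{\alpha,j_m}$, then $i\ge\alpha(0)\ge i_0$ and $j_i\le\alpha(i)\le j_m$, whence $i\le m$. Therefore $\varphi_{\alpha,j_m}(t_m)=1$, and (3) gives
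$$\theta_\alpha(x_m)=\theta_\alpha(t_m,s_m)+\tfrac1{k_m}\quad\mbox{and}\quad\rho\big(x_m,(t_m,s_m)\big)=\tfrac1{k_m}.$$

Now fix $y\in Y$ and $k\in\IN$. By (1) and the $\rho$-continuity of $\theta_\alpha$, there is $m$ such that $k_m=k$, $\rho((t_m,s_m),y)<\frac1k$ and $\theta_\alpha(t_m,s_m)>\theta_\alpha(y)-\frac1{2k}$. The point $x=x_m$ has the required properties.
\end{proof}

Fix $\alpha$ as in Claim~\ref{cl:alpha}, a point $y_*\in C\cap G$, and $\eta>0$ such that $G$ contains the open $\rho$-ball of radius $4\eta$ around $y_*$. Assuming that $\ind S=0$, find a clopen subset $B$ of $S$ with
$$y_*\in B\subset\{\theta_\alpha<\theta_\alpha(y_*)+\eta\}.$$
The metric space $(B\cap Y,\rho)$ is complete. Lemma~\ref{l:Ek} yields a point $y\in B\cap Y$ such that $\theta_\alpha(y)\ge\theta_\alpha(y_*)+\frac14\rho(y,y_*)$ and
\begin{equation}\label{eq:Ek}
\theta_\alpha(x)\le\theta_\alpha(y)+\tfrac14\rho(x,y)\quad\mbox{for all $x\in B\cap Y$}.
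\end{equation}
The first inequality implies $\rho(y,y_*)<4\eta$, so $y\in G$. The set $B\cap G$ is $\rho$-open in $S$. Hence for large $k$ the point $x\in C$ given by Claim~\ref{cl:alpha} lies in $B\cap G\cap C\subset B\cap Y$. This point satisfies $\theta_\alpha(x)-\theta_\alpha(y)>\frac1{2k}>\frac14\rho(x,y)$, which contradicts \eqref{eq:Ek}.
\end{proof}

\begin{theorem}\label{t:ind} $\Ind X_n\ge n+1$.
\end{theorem}

\begin{proof} Suppose that $\Ind X_n\le n$. Applying (D3) $n$ times, we find for $1\le l\le n$ partitions $L_l$ between the faces
$$A_l=\{(t,z):t(l)=-1\}\quad\mbox{and}\quad B_l=\{(t,z):t(l)=1\}$$
such that the closed set $S=L_1\cap\dots\cap L_n$ has $\Ind S\le0$. By Proposition~\ref{p:pers}, a contradiction will be reached once we find a persistent subset of $S$.

The perfect normality of $X_n$ provides a continuous map $g:X_n\to\IR^n$ whose $l$-th coordinate is negative on $A_l$, is positive on $B_l$, and has $L_l$ as its zero set. Thus $S=g^{-1}(0)$. For $s\in[\w]^{<\w}$ consider the continuous map $g_s:I^n\to\IR^n$, $g_s(t)=g(t,s)$. Its zero set is compact and embeds into $S$, so it has dimension $\le0$.

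An open set $\Omega\subset(-1,1)^n$ will be called {\em $s$-essential} if $g_s$ has no zeros on $\partial\Omega$ and $\deg(g_s,\Omega)\ne0$. The linear homotopy between $g_s$ and the identity map has no zeros on $\partial I^n$. By (B1) and (B3), the set $(-1,1)^n$ is $s$-essential. Let $C$ be the set of all pairs $(t,s)\in I^n\times[\w]^{<\w}$ such that each neighborhood of $t$ contains an $s$-essential set. By (B2) and the continuity of $g_s$, we have $C\subset S$.

\begin{claim}\label{cl:ess} For each $s$-essential set $\Omega$ there is $t\in\overline\Omega$ with $(t,s)\in C$.
\end{claim}

\begin{proof} The zeros of $g_s$ in $\Omega$ form a zero-dimensional compact set. It can be covered by finitely many disjoint open subsets of $\Omega$ of arbitrarily small diameter. By (B2), one of them is $s$-essential. Repeating this step, we obtain a decreasing sequence of $s$-essential subsets of $\Omega$ with diameters tending to zero. Let $t$ be the common point of their closures.
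\end{proof}

\begin{claim} The set $C$ is persistent.
\end{claim}

\begin{proof} By Claim~\ref{cl:ess}, $C$ is not empty. Fix $(t,s)\in C$ and $\delta>0$, and choose an $s$-essential set $\Omega$ whose closure lies in the open $\delta$-ball around $t$. Choose an open set $\Omega_0$ that contains all zeros of $g_s$ in $\Omega$ and satisfies $\overline{\Omega}_0\subset\Omega$. Let $c>0$ be the minimum of $|g_s|$ on $\overline\Omega\setminus\Omega_0$.

The set $\{(u,z)\in X_n:|g(u,z)-g_s(u)|<c\}$ is an open neighborhood of the compact fiber $I^n\times\{s\}$. As the family of topologies $(\tau_\alpha)_{\alpha\in\w^\w}$ is directed, this neighborhood contains a set $O\supset I^n\times\{s\}$ that belongs to a single topology $\tau_\alpha$.

Since $Q_\alpha$ is dense in $I$, there is a finite union $\Omega_1$ of open boxes with vertices in $Q_\alpha^n$ such that $\overline{\Omega}_0\subset\Omega_1\subset\Omega$. By (B2), $\Omega_1$ is $s$-essential. Its boundary lies in $\overline\Omega\setminus\Omega_0$ and in a finite union of $\alpha$-good hyperplanes. By Lemma~\ref{l:good}, the trace of $O$ on $\partial\Omega_1\times Z$ is open in the product topology. The set $\partial\Omega_1$ is compact, and $s\cup\{j\}$ tends to $s$ in $2^\w$ as $j\to\infty$. So $\partial\Omega_1\times\{s\cup\{j\}\}\subset O$ for all but finitely many $j$. For these $j$ we have
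$$|g_{s\cup\{j\}}-g_s|<c\le|g_s|\quad\mbox{on $\partial\Omega_1$},$$
and (B3) implies that $\Omega_1$ is $(s\cup\{j\})$-essential. Claim~\ref{cl:ess} gives $t'\in\overline{\Omega}_1$ with $(t',s\cup\{j\})\in C$, and $|t'-t|<\delta$ by the choice of $\Omega$.
\end{proof}

Thus $S$ contains a persistent set, which is the required contradiction.
\end{proof}

Theorems~\ref{t:strat}, \ref{t:dim} and \ref{t:ind} already show that $\dim$ and $\Ind$ can differ on a stratifiable space.

\section{Adapted metrics on stratifiable spaces}\label{s:upper}

In this section $X$ denotes an arbitrary space. Topological terms without a prefix refer to the topology of $X$, and terms with the prefix $d$ refer to a metric $d$ on $X$.

\begin{definition} A continuous metric $d$ on a space $X$ is called {\em adapted} if
\begin{itemize}
\item[(A1)] each open set $U\subset X$ equals $\bigcup_{m\in\w}C_m^\circ$ for some $d$-closed sets $C_m\subset U$;
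\item[(A2)] $X$ has a network $\bigcup_{k\in\w}\N_k$ such that each $\N_k$ is a discrete family of closed sets whose union is $d$-closed.
\end{itemize}
\end{definition}

The restriction of an adapted metric to a subspace is adapted. So is any continuous metric whose topology is finer than that of an adapted metric. The next lemma is a variant of the known fact that stratifiable spaces are cometrizable, see \cite{GR}.

\begin{lemma}\label{l:adapted} Each stratifiable space $X$ admits an adapted metric $d$ such that $\dim(X,d)\le\dim X$.
\end{lemma}

\begin{proof} Let $\bigcup_{m\in\w}\Bas_m$ be a quasi-base and $\bigcup_{k\in\w}\N_k$ be a network of $X$, both consisting of closed sets, where each $\Bas_m$ is closure-preserving and each $\N_k$ is discrete. By paracompactness, the sets $N\in\N_k$ have open neighborhoods $O_{k,N}$ that form a discrete family. Consider the countably many discrete open families
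$$\big\{X\setminus\textstyle\bigcup\N_k\big\}\quad\mbox{and}\quad\V_{k,m}=\big\{O_{k,N}\setminus\bigcup\{B\in\Bas_m:B\cap N=\emptyset\}:N\in\N_k\big\}.$$
For each such family $\V$ and each $V\in\V$ take a continuous function $f_V:X\to[0,1]$ with $V=\{f_V>0\}$. Then $\sum_{V\in\V}|f_V(x)-f_V(y)|$ is a continuous pseudometric bounded by $2$. Adding these pseudometrics with positive summable coefficients, we get a continuous pseudometric $d_0$ in which all members of all these families are open.

For any $\mathcal A\subset\Bas_m$ the closed set $\bigcup\mathcal A$ is $d_0$-closed. Indeed, a point $x\notin\bigcup\mathcal A$ lies in some set $N\in\N_k$ disjoint from $\bigcup\mathcal A$, and the corresponding member of $\V_{k,m}$ contains $x$ and misses $\bigcup\mathcal A$. It follows that $d_0$ separates points and satisfies (A1) with $C_m=\bigcup\{B\in\Bas_m:B\subset U\}$. It satisfies (A2) by construction. Now (D4), applied to the identity map $X\to(X,d_0)$, gives a continuous metric $d$ with a finer topology and with $\dim(X,d)\le\dim X$.
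\end{proof}

\begin{lemma}\label{l:ext} Let $d$ be an adapted metric on a space $X$, let $F\subset X$ be $d$-closed, and let $f:X\to[0,1]$ be continuous. There is a continuous function $h:X\to[0,1]$ that agrees with $f$ on $F$ and is $d$-continuous on $X\setminus F$.
\end{lemma}

\begin{proof} We can assume that $F\ne\emptyset$. Enumerate $\IQ$ as $\{q_p\}_{p\in\w}$. By (A1), there are $d$-closed sets $A_{p,m}\subset\{f<q_p\}$ and $B_{p,m}\subset\{f>q_p\}$, increasing with $m$, such that $\{f<q_p\}=\bigcup_mA_{p,m}^\circ$ and $\{f>q_p\}=\bigcup_mB_{p,m}^\circ$. Put
\begin{align*}
u_m(x)&=\max\big(\{0\}\cup\{q_p:p\le m,\ x\in B_{p,m}\}\big),\\
v_m(x)&=\min\big(\{1\}\cup\{q_p:p\le m,\ x\in A_{p,m}\}\big).
\end{align*}
Then $u_m\le f\le v_m$. With respect to $d$ the function $u_m$ is upper semicontinuous and $v_m$ is lower semicontinuous. By Hahn's insertion theorem \cite[1.7.15]{EngT}, there is a $d$-continuous function $h_m$ with $u_m\le h_m\le v_m$.

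The functions $\lambda_m(r)=\max\{0,1-|r-m|\}$, $m\in\w$, form a locally finite partition of unity on $[0,\infty)$. Let $h=f$ on $F$ and
$$h(x)=\sum_{m\in\w}\lambda_m\big(1/d(x,F)\big)\,h_m(x)\quad\mbox{for $x\notin F$}.$$
Clearly $h$ is $d$-continuous on $X\setminus F$. To check its continuity at a point $x\in F$, take rational numbers $q_p<f(x)<q_{p'}$. For some $m_0\ge p,p'$ the open set $O=B^\circ_{p,m_0}\cap A^\circ_{p',m_0}$ contains $x$. On $O$ the function $f$ and all functions $h_m$ with $m\ge m_0$ take values in $[q_p,q_{p'}]$. Hence so does $h$ on the neighborhood $\{y\in O:d(y,F)<1/(m_0+1)\}$ of $x$.
\end{proof}

We say that a function $f$ is {\em piecewise $d$-continuous} on a set $R\subset X$ if $R$ is a countable union of $d$-closed subsets of $X$, on each of which $f$ is $d$-continuous.

\begin{lemma}\label{l:approx} Let $d$ be an adapted metric on a space $X$ and $f:X\to[0,1]$ be a continuous function. There are a continuous function $g:X\to[0,1]$ and an open set $R\subset X$ such that
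\begin{enumerate}
\item $|g-f|\le\frac14$;
\item $g$ is piecewise $d$-continuous on $R$;
\item $\Ind(X\setminus R)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $\N_k$ be the families from (A2), and put $N_k=\bigcup\N_k$. We construct continuous functions $f_k:X\to[0,1]$ and open sets $R_0\subset R_1\subset\cdots$ so that $f_k$ is piecewise $d$-continuous on $R_k$. As soon as $R_k$ is defined, we write it as a union of $d$-closed sets $Y_{k,m}$, $m\in\w$. We start with $f_0=f$ and $R_0=\emptyset$.

At step $k$ consider the $d$-closed sets
$$Y_k=\bigcup_{p,m\le k}Y_{p,m}\subset R_k\quad\mbox{and}\quad F=N_k\cup Y_k.$$
Let $h$ be the function given by Lemma~\ref{l:ext} for $f_k$ and $F$. With $\e_k=2^{-k-3}$ put
$$f_{k+1}=\max\big\{f_k-\e_k,\min\{h,f_k+\e_k\}\big\},$$
$$O_k=\{|h-f_k|<\e_k\},\qquad R_{k+1}=R_k\cup(O_k\setminus F).$$
At each point the value of $f_{k+1}$ lies between those of $f_k$ and $h$. Also $|f_{k+1}-f_k|\le\e_k$ and
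\begin{equation}\label{eq:O}
N_k\subset O_k\subset N_k\cup R_{k+1}.
\end{equation}
On $R_k\cap F$ the function $f_{k+1}$ equals $f_k$. On $R_k\setminus F$ both $f_k$ and $h$ are piecewise $d$-continuous. On $O_k\setminus F$, which is a countable union of $d$-closed sets by (A1), $f_{k+1}$ equals $h$. So $f_{k+1}$ is piecewise $d$-continuous on $R_{k+1}$, and the step is complete.

Let $g$ be the uniform limit of the functions $f_k$, and let $R=\bigcup_kR_k=\bigcup_kY_k$. Condition (1) holds because $\sum_k\e_k=\frac14$. The sets $Y_k$ increase and $f_{k+1}=f_k$ on $Y_k$. Hence $g=f_k$ on $Y_k\subset R_k$, which gives (2).

Put $K=X\setminus R$. By \eqref{eq:O}, the set $N_k\cap K=O_k\cap K$ is open in $K$. Since $\N_k$ is discrete, the union of any subfamily of $\N_k$ has a clopen trace on $K$. As $\bigcup_k\N_k$ is a network, each open subset of $K$ is a countable union of clopen sets. Thus for any disjoint closed sets $A,B\subset K$ there is a countable cover of $K$ by clopen sets, none of which meets both $A$ and $B$. Make this cover disjoint. The union of its members that meet $A$ is a clopen set containing $A$ and missing $B$. This proves (3).
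\end{proof}

For separable metrizable spaces and $n=0$ the next proposition is the theorem of Oversteegen and Tymchatyn \cite{OT} on the dimension of almost zero-dimensional spaces.

\begin{proposition}\label{p:upper} If a perfectly normal space $X$ has an adapted metric $d$ with $\dim(X,d)\le n$, then $\Ind X\le n+1$.
\end{proposition}

\begin{proof} We use induction on $n\ge-1$. For $n=-1$ the space is empty. Let $n\ge0$, and let $A,B$ be disjoint closed subsets of $X$. Take a continuous function $f:X\to[0,1]$ equal to $0$ on $A$ and to $1$ on $B$, and let $g$ and $R$ be given by Lemma~\ref{l:approx}. The metric $d'(x,y)=d(x,y)+|g(x)-g(y)|$ is adapted. The set $R$ is a countable union of $d'$-closed sets on which $d$ and $d'$ induce the same topology. So $\dim(R,d')\le n$ by (D2).

By (D1) and (D3), in the metric space $(X,d')$ there is a partition $L$ between the sets $\{g\le\frac14\}\supset A$ and $\{g\ge\frac34\}\supset B$ such that $\dim(L\cap R,d')\le n-1$. It is also a partition between $A$ and $B$ in $X$. By the inductive assumption, the subspace $L\cap R$ of $X$ has $\Ind(L\cap R)\le n$. This subspace is open in $L$, hence is an $F_\sigma$-set in $L$. Its complement $L\setminus R$ is closed and has $\Ind(L\setminus R)\le0$. By (D2), $\Ind L\le n$.
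\end{proof}

Lemma~\ref{l:adapted}, Proposition~\ref{p:upper} and (D1) yield the promised bound.

\begin{theorem}\label{t:upper} Each stratifiable space $X$ has $\dim X\le\Ind X\le\dim X+1$.
\end{theorem}

\section{Characterizing the dimensions of stratifiable and $M_1$-spaces}\label{s:final}

Heath and Junnila \cite{HJ} turn a stratifiable space into an $M_1$-space by adding isolated points. The following version of their idea adds only countably many points.

\begin{lemma}\label{l:M1} For each non-empty cosmic stratifiable space $X$ there is a countable set $E\subset X\times\w$ such that the subspace $Y=(X\times\{\w\})\cup E$ of $X\times[0,\w]$ is an $M_1$-space.
\end{lemma}

\begin{proof} Let $\N$ be a countable network of $X$ and $\bigcup_{k\in\w}\Bas_k$ be a quasi-base, where each $\Bas_k$ is a closure-preserving family of closed sets. For $x\in X$ the set $V_k(x)=X\setminus\bigcup\{B\in\Bas_k:x\notin B\}$ is an open neighborhood of $x$. For any $k\in\w$ and $N\in\N$ choose, if possible, a point $e\in N$ with $N\subset V_k(e)$. List the chosen points as $\{e_i\}_{i\in\w}$.

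This set has dense intersection with each $B\in\Bas_k$. Indeed, let $U$ be a neighborhood of a point $x\in B$, and find $N\in\N$ with $x\in N\subset U\cap V_k(x)$. Then a point $e\in N\subset U$ was chosen for the pair $(k,N)$. Since $x\in B\cap V_k(e)$, we have $e\in B$.

Put $E=\{(e_i,m):i\le m<\w\}$. All points of $E$ are isolated in $Y$. For $B\in\Bas_k$ and $p\in\w$ let $B^p=Y\cap(B\times[p,\w])$. By the preceding paragraph, $B^p\cap E$ is dense in $B^p$. So the closed set $B^p$ is the closure of its interior in $Y$. For fixed $k$ and $p$ the family $\{B^p:B\in\Bas_k\}$ is closure-preserving, and therefore so is the family of interiors of these sets. These interiors, together with the countably many singletons from $E$, form a $\sigma$-closure-preserving base of $Y$.
\end{proof}

\begin{theorem}\label{t:main} For every $n\in\IN$ there is a space $Y_n$ with the following properties:
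\begin{enumerate}
\item $Y_n$ is a cosmic $M_1$-space;
\item $Y_n$ has a uniform $\w^\w$-base;
\item $\dim Y_n=n$;
\item $\ind Y_n=\Ind Y_n=n+1$.
\end{enumerate}
\end{theorem}

\begin{proof} By Theorems~\ref{t:strat}, \ref{t:dim}, \ref{t:ind} and \ref{t:upper}, the cosmic space $X_n$ is stratifiable and has $\dim X_n=n$ and $\Ind X_n=n+1$. Let $Y_n\subset X_n\times[0,\w]$ be the space given by Lemma~\ref{l:M1}. It satisfies (1). The class of spaces with a uniform $\w^\w$-base contains all metrizable spaces and is closed under finite products and subspaces \cite[\S6.1]{Ban}, so (2) follows from Proposition~\ref{p:base}. Finally, $Y_n$ is the union of a closed copy of $X_n$ and a countable set. Hence (3) and (4) follow from (D2) and (D1).
\end{proof}

\begin{corollary} For numbers $n,m\in\w$ the following conditions are equivalent:
\begin{enumerate}
\item some stratifiable space has $\dim=n$ and $\Ind=m$;
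\item some cosmic $M_1$-space with a uniform $\w^\w$-base has $\dim=n$ and $\Ind=m$;
\item either $m=n$, or $n\ge1$ and $m=n+1$.
\end{enumerate}
\end{corollary}

\begin{proof} The implication $(2)\Ra(1)$ is trivial, and $(1)\Ra(3)$ follows from Theorem~\ref{t:upper} and (D1). The spaces $I^n$ and $Y_n$ witness $(3)\Ra(2)$.
\end{proof}

\begin{corollary}\label{c:image} For $n\in\IN$ the $M_1$-space $Y_n$ is not the image of a strongly zero-dimensional stratifiable space under a closed continuous map.
\end{corollary}

\begin{proof} By Oka's theorem \cite{Oka}, every such image has $\dim=\Ind$.
\end{proof}

\begin{remark}\label{r:seq} The space $X_n$ has the same convergent sequences as the Polish space $(I^n\times Z,\rho)$. Indeed, suppose that a sequence $(t_m,z_m)$ converges to $x$ in $X_n$ but not in the metric $\rho$. Passing to a subsequence, we find $\e>0$ and finite sets $b_m\subset z_m$ with $\mu(b_m)\ge\e$ and $\max b_m<\min b_{m+1}$. We can also assume that each coordinate of the sequence $(t_m)$ is either constant or injective. Then for some $i_0$ each hyperplane $H_i$ with $i\ge i_0$ contains at most one term $t_m$. Choose $\alpha\in\w^\w$ so that
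\begin{itemize}
\item $\alpha(0)\ge i_0$;
\item $\alpha(i)>\max b_m$ whenever $i\ge i_0$ and $t_m\in H_i$;
\item $\alpha(j)\cdot\dist(t_m,H_i)\ge1$ whenever $i\le j\in b_m$ and $t_m\notin H_i$.
\end{itemize}
Then $\varphi_{\alpha,j}(t_m)=1$ for all $j\in b_m$. Since $(t_m,z_m\setminus b_m)$ tends to $x$ in $\pi$, lower semicontinuity gives $\liminf\theta_\alpha(t_m,z_m)\ge\theta_\alpha(x)+\e$, contrary to the continuity of $\theta_\alpha$ on $X_n$.

As $X_n$ is not metrizable, it is not sequential, and neither is $Y_n$.
\end{remark}

Our examples leave the following questions unanswered.

\begin{problem} Is $\dim X=\Ind X$ for each Fr\'echet--Urysohn stratifiable space $X$?
\end{problem}

\begin{problem} Is $\dim G=\Ind G$ for each stratifiable topological group $G$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ban} T.~Banakh, {\em Topological spaces with an $\w^\w$-base}, Dissertationes Math. {\bf 538} (2019), 1--141 (arXiv:1607.07978).

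\bibitem{Borges} C.J.R.~Borges, {\em On stratifiable spaces}, Pacific J. Math. {\bf 17} (1966), 1--16.

\bibitem{Ceder} J.G.~Ceder, {\em Some generalizations of metric spaces}, Pacific J. Math. {\bf 11} (1961), 105--125.

\bibitem{Char} M.G.~Charalambous, {\em Resolving a question of Arkhangel'ski\u\i's}, Fund. Math. {\bf 192} (2006), 67--76.

\bibitem{Deim} K.~Deimling, {\em Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{DW} G.~Delistathis, S.~Watson, {\em A regular space with a countable network and different dimensions}, Trans. Amer. Math. Soc. {\bf 352} (2000), 4095--4111.

\bibitem{DvM} J.J.~Dijkstra, J.~van Mill, {\em Erd\H os space and homeomorphism groups of manifolds}, Mem. Amer. Math. Soc. {\bf 208} (2010), no.~979.

\bibitem{DH} A.~Dow, K.P.~Hart, {\em Cosmic dimensions}, Topology Appl. {\bf 154} (2007), 2449--2456.

\bibitem{Ek} I.~Ekeland, {\em On the variational principle}, J. Math. Anal. Appl. {\bf 47} (1974), 324--353.

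\bibitem{EngT} R.~Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{EngD} R.~Engelking, {\em Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem{Erd} P.~Erd\H os, {\em The dimension of the rational points in Hilbert space}, Ann. of Math. {\bf 41} (1940), 734--736.

\bibitem{GR} P.M.~Gartside, E.A.~Reznichenko, {\em Near metric properties of function spaces}, Fund. Math. {\bf 164} (2000), 97--114.

\bibitem{Grue} G.~Gruenhage, {\em Generalized metric spaces}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 423--501.

\bibitem{HJ} R.W.~Heath, H.J.K.~Junnila, {\em Stratifiable spaces as subspaces and continuous images of $M_1$-spaces}, Proc. Amer. Math. Soc. {\bf 83} (1981), 146--148.

\bibitem{Le74} I.M.~Leibo, {\em On the equality of dimensions for closed images of metric spaces}, Dokl. Akad. Nauk SSSR {\bf 216} (1974), 498--501.

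\bibitem{Le26} I.M.~Leibo, {\em Coincidence of dimensions for stratifiable spaces}, preprint, 2026 (arXiv:2608.21257).

\bibitem{Nag} K.~Nagami, {\em The equality of dimensions}, Fund. Math. {\bf 106} (1980), 239--246.

\bibitem{Oka} S.~Oka, {\em Dimension of stratifiable spaces}, Trans. Amer. Math. Soc. {\bf 275} (1983), 231--243.

\bibitem{OT} L.G.~Oversteegen, E.D.~Tymchatyn, {\em On the dimension of certain totally disconnected spaces}, Proc. Amer. Math. Soc. {\bf 122} (1994), 885--891.

\end{thebibliography}
\end{document}
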